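\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cf}[1]{\genfrac{}{}{0pt}{}{}{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Double integrals and Euler's constant]
{On double integrals and a continued fraction for Euler's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kh.~and T.~Hessami Pilehrood constructed rational approximations
$p_n/q_n$ to Euler's constant $\gamma$ from a second-order inhomogeneous
recurrence and turned them into a continued fraction whose error is
asymptotic to $2\pi e^{-4\sqrt n}$. Their proof uses creative telescoping,
Meijer $G$-functions, and asymptotic formulae for Whittaker functions and
Laguerre polynomials. In this paper, we prove these results, with the same
constants and error terms, by elementary real calculus. The starting point
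is that $p_n-\gamma q_n$ equals the integral of $(x-1)^n(y-1)^ne^{-xy}$
over $[1,\infty)^2$ minus its integral over $[0,1]^2$.
\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's proof \cite{ap} of the irrationality of $\zeta(2)$ and $\zeta(3)$
rests on binomial sums that satisfy second-order recurrences and so give
continued fractions for these numbers. In 1979, F.~Beukers \cite{be}
shortened the proof by writing Ap\'ery's linear forms as real multiple
integrals. In the case of $\zeta(2)$ these are
$$
\int_0^1\!\!\int_0^1\frac{x^n(1-x)^ny^n(1-y)^n}{(1-xy)^{n+1}}\,dx\,dy
\in{\mathbb Q}+{\mathbb Z}\,\zeta(2),
$$
and the size of the linear form can be read off from the integrand.

Let $H_n=\sum_{k=1}^n1/k$, with $H_0=0$. For Euler's constant
$\gamma=\lim_{n\to\infty}(H_n-\log n)$, approximations of Ap\'ery's type
came much later. A.~I.~Aptekarev and his collaborators \cite{apt} found the
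first ones in 2007, and T.~Rivoal \cite{ri} found faster ones in 2009. Both
constructions lead to recurrences of order three. In 2010, Kh.~and
T.~Hessami Pilehrood \cite{hp} introduced the sequences
\begin{equation}\label{pq}
q_n=\sum_{k=0}^n\binom nk^2k!,\qquad
p_n=\sum_{k=0}^n\binom nk^2k!\,(2H_{n-k}-H_k),
\end{equation}
which satisfy recurrences of order two, homogeneous for $q_n$ and
inhomogeneous for $p_n$. They determined the asymptotics of $q_n$ and of
$p_n-\gamma q_n$ \cite[Theorem 1]{hp}, which give
$$
\frac{p_n}{q_n}-\gamma=e^{-4\sqrt n}\bigl(2\pi+O(n^{-1/2})\bigr),
$$
and deduced their main result \cite[Theorem 3]{hp}, a continued fraction
$$
\gamma=\frac12\cf{-}\frac14\cf{-}\frac5{16}\cf{+}\frac{36}{59}\cf{-}
\frac{15740}{404}\cf{+}\ldots
$$
with convergents $p_n/q_n$ and an explicit law for its elements.

In \cite{hp} the recurrences come from Zeilberger's algorithm. The linear
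form is compared with a Mellin--Barnes integral by a shift of contour, and
this integral is reduced to a Whittaker function through identities for
Meijer $G$-functions. The two asymptotic formulae are then derived from the
large-parameter theory of Whittaker functions \cite{buch} and from Perron's
formula for Laguerre polynomials \cite[Theorem 8.22.3]{sz}. We know of no
other proof. The results are surveyed by J.~C.~Lagarias \cite{la}. Later
work of W.~Van Assche and T.~Wolfs \cite{vw}, who simplify and improve
Rivoal's construction, and of R.~Kalisch et al.\ \cite{ka} treats
recurrences of higher order, again by means of complex integrals.

In this paper, we prove Theorems 1 and 3 of \cite{hp} in full
(Theorems \ref{t1} and \ref{t2} below) in the manner of Beukers, starting
from the identity
$$
p_n-\gamma q_n=\Biggl(\;\iint\limits_{[1,\infty)^2}-\iint\limits_{[0,1]^2}
\;\Biggr)(x-1)^n(y-1)^ne^{-xy}\,dx\,dy .
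$$
It follows from the substitution $t=xy$ and shows at once that
$p_n/q_n\to\gamma$. One integration by parts gives the recurrences, and
the continued fraction requires no further analysis. For the exact rate we
reduce the first integral to a Gaussian one; the growth of $q_n$ then
follows from the recurrence. The only special values we need are
$$
\int_0^\infty t^ke^{-t}\,dt=k!,\qquad
\int_0^\infty t^ke^{-t}\log t\,dt=\Gamma'(k+1)=k!\,(H_k-\gamma)
$$
and the Gaussian integral. No asymptotic formula is quoted, not even
Stirling's.

\section{Beukers-type integrals for Euler's constant}

An analog of Beukers' integrals for $\gamma$ was proposed by J.~Sondow
\cite{so}. His kernel is $1/((1-xy)\log xy)$, and his linear forms contain
logarithms of integers in addition to $1$ and $\gamma$. We take the kernel
$e^{-xy}$ instead. It is suggested by the known representation of $\gamma$
as an exponential period, which is the case $n=0$ of the identity above.
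That representation goes back to P.~Belkale and P.~Brosnan \cite{bb} and to
M.~Kontsevich; see \cite{fj,la}.

For a polynomial $f(x,y)$ put
$$
I(f)=\int_1^\infty\!\!\int_1^\infty f\,e^{-xy}\,dx\,dy,\qquad
J(f)=\int_0^1\!\!\int_0^1f\,e^{-xy}\,dx\,dy .
$$
The first integral converges absolutely, since $xy\ge x+y-1$ for
$x,y\ge1$. Let
$$
P=(x-1)(y-1),\qquad I_n=I(P^n),\qquad J_n=J(P^n).
$$

\begin{proposition}\label{p1}
For every $n\ge0$ we have $p_n-\gamma q_n=I_n-J_n$.
\end{proposition}

\begin{proof}
In the variables $x$ and $t=xy$, the two domains become $1\le x\le t$ and
$0<t\le x\le1$, and $dx\,dy=dx\,dt/x$. Since $\int_1^t=-\int_t^1$, the two
integrals combine into one:
\begin{equation}\label{mom}
(I-J)(x^ky^j)=\int_0^\infty t^je^{-t}\int_1^tx^{k-j-1}\,dx\,dt=
\begin{cases}
\dfrac{k!-j!}{k-j},&j\ne k,\\[8pt]
k!\,(H_k-\gamma),&j=k.
\end{cases}
\end{equation}
Write $P^n=\sum_{k,j=0}^nc_kc_jx^ky^j$ with $c_k=(-1)^{n-k}\binom nk$. By
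(\ref{mom}) and the symmetry in $k$ and $j$,
\begin{equation}\label{sum}
I_n-J_n=\sum_{k=0}^nc_k^2\,k!\,(H_k-\gamma)
+2\sum_{k=0}^nc_k\,k!\sum_{j\ne k}\frac{c_j}{k-j}.
\end{equation}
To find the inner sum, multiply the partial fraction expansion
$$
\sum_{j=0}^n\frac{c_j}{z-j}=\frac{n!}{z(z-1)\cdots(z-n)}
$$
by $z-k$ and differentiate at $z=k$. This gives
\begin{equation}\label{harm}
\sum_{j\ne k}\frac{c_j}{k-j}=-c_k\sum_{j\ne k}\frac1{k-j}
=c_k(H_{n-k}-H_k).
\end{equation}
Hence (\ref{sum}) equals
$\sum_{k=0}^nc_k^2\,k!\,(2H_{n-k}-H_k-\gamma)=p_n-\gamma q_n$.
\end{proof}

\begin{corollary}\label{c1}
The sequence $p_n/q_n$ tends to $\gamma$.
\end{corollary}

\begin{proof}
Integrating over $y$, we find
\begin{equation}\label{single}
I_n=n!\int_1^\infty\Bigl(1-\frac1x\Bigr)^ne^{-x}\,\frac{dx}x ,
\end{equation}
so $0<I_n<n!$. Clearly $0<J_n<1$. For $n\ge1$, the terms $k=n-1$ and $k=n$
in (\ref{pq}) give $q_n\ge(n+1)!$. Therefore $|p_n/q_n-\gamma|<1/(n+1)$.
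\end{proof}

The identity (\ref{harm}) is known; compare \cite[Lemma 11]{so}. When $P^n$
is put in place of the monomial in (\ref{mom}), the integration over $x$
produces the classical remainder of the Pad\'e approximation to $\log t$ at
$t=1$. M.~Pr\'evost \cite{pr} used such approximations to recover Sondow's
forms. Finally, the splitting of $p_n-\gamma q_n$ into a main term and a
small one occurs in \cite[Lemma 2]{hp}, where the same numbers $I_n$ and
$J_n$ appear as a Meijer $G$-function and a series of residues.

\section{The second-order recurrences}

In this section, we obtain the recurrences for $q_n$, $I_n$ and $J_n$ from
a single polynomial identity. Define a third linear functional $Q$ on
polynomials by $Q(x^ky^k)=k!$ and $Q(x^ky^j)=0$ for $j\ne k$. Then
$q_n=Q(P^n)$.

\begin{lemma}\label{l1}
For $n\ge2$,
\begin{equation}\label{rec}
X_n-2nX_{n-1}+(n-1)^2X_{n-2}=
\begin{cases}
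0&\text{if $X_n=q_n$ or $X_n=I_n$},\\
-(n-2)/n&\text{if $X_n=p_n$}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Put $\nabla f=\partial f/\partial x-yf$, so that $e^{-xy}\nabla f$ is the
derivative of $fe^{-xy}$ with respect to $x$. If $f$ vanishes on the line
$x=1$, then
\begin{equation}\label{parts}
I(\nabla f)=0,\qquad J(\nabla f)=-\int_0^1f(0,y)\,dy,\qquad Q(\nabla f)=0.
\end{equation}
The first two equalities come from integration over $x$. The third holds
for every $f$: we have $\nabla(x^ky^j)=kx^{k-1}y^j-x^ky^{j+1}$, and $Q$
sends both $kx^{k-1}y^j$ and $x^ky^{j+1}$ to $k!$ if $k=j+1$, and to $0$
otherwise.

For $m\ge1$, direct differentiation gives
\begin{align*}
\nabla(P^m)&=m(y-1)P^{m-1}-P^m-(y-1)P^m,\\
\nabla\bigl((x-1)P^{m-1}\bigr)&=mP^{m-1}-P^m-(x-1)P^{m-1}.
\end{align*}
We combine these so that $x-1$ and $y-1$ enter only through their
difference. For $f=P^{n-1}-(x-1)P^{n-1}+(n-1)(x-1)P^{n-2}$ we get
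$$
\nabla f=P^n-2nP^{n-1}+(n-1)^2P^{n-2}
+(x-y)\bigl(P^{n-1}-(n-1)P^{n-2}\bigr).
$$
The last term changes sign when $x$ and $y$ are interchanged, so $I$, $J$
and $Q$ all vanish on it. Since $f(1,y)=0$, formulae (\ref{parts}) give
(\ref{rec}) for $q_n$ and $I_n$, and also
\begin{align*}
J_n-2nJ_{n-1}+(n-1)^2J_{n-2}
&=\int_0^1\bigl((n-1)(1-y)^{n-2}-2(1-y)^{n-1}\bigr)\,dy\\
&=\frac{n-2}n .
\end{align*}
The assertion for $p_n=\gamma q_n+I_n-J_n$ follows.
\end{proof}

\section{Asymptotics of the approximations}

We now sharpen Corollary \ref{c1}. We apply Laplace's method to
(\ref{single}) and pass from $I_n$ to $q_n$ by the classical reduction of
order. All implied constants in this section are absolute.

\begin{lemma}\label{l2}
As $n\to\infty$,
$$
I_n=n!\,\frac{e^{-2\sqrt n}}{n^{1/4}}
\left(\sqrt{\frac\pi e}+O(n^{-1/2})\right).
$$
\end{lemma}

\begin{proof}
The substitution $1-1/x=e^{-u}$ turns (\ref{single}) into
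$$
\frac{I_n}{n!}=\int_0^\infty e^{-nu-1/u}\,h(u)\,\frac{du}u,\qquad
h(u)=\frac u{e^u-1}\exp\Bigl(\frac1u-\frac1{1-e^{-u}}\Bigr).
$$
We have $0<h(u)<1$, because $1-e^{-u}<u<e^u-1$. Also
$1/(1-e^{-u})=1/u+1/2+O(u)$ as $u\to0$. Hence $h(u)=e^{-1/2}+O(u)$ for all
$u>0$.

Let $\lambda=\sqrt n\ge1$ and $w=(\lambda u)^{1/2}-(\lambda u)^{-1/2}$. As
$u$ runs over $(0,\infty)$, the variable $w$ increases from $-\infty$ to
$\infty$, and
$$
nu+\frac1u=\lambda(2+w^2),\qquad \frac{du}u=\frac{dw}{\sqrt{1+w^2/4}} .
$$
The first relation gives $u\le(2+w^2)/\lambda$. Since
$(1+w^2/4)^{-1/2}=1+O(w^2)$ and $h$ is bounded, we get
$h(u)/\sqrt{1+w^2/4}=e^{-1/2}+O(\lambda^{-1}+w^2)$ for all real $w$.
Therefore
\begin{align*}
\frac{I_n}{n!}&=e^{-2\lambda}\int_{-\infty}^\infty e^{-\lambda w^2}
\bigl(e^{-1/2}+O(\lambda^{-1}+w^2)\bigr)\,dw\\
&=e^{-2\lambda}\sqrt{\frac\pi\lambda}\,
\bigl(e^{-1/2}+O(\lambda^{-1})\bigr).\qedhere
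\end{align*}
\end{proof}

\begin{lemma}\label{l3}
As $n\to\infty$,
$$
\frac{q_n}{I_n}=\frac{e^{4\sqrt n}}{2\pi}\bigl(1+O(n^{-1/2})\bigr).
$$
\end{lemma}

\begin{proof}
Let $W_n=q_nI_{n-1}-q_{n-1}I_n$. Lemma \ref{l1} gives $W_n=(n-1)^2W_{n-1}$
for $n\ge2$, and by (\ref{single}),
\begin{equation}\label{w1}
W_1=2I_0-I_1=\int_1^\infty\Bigl(\frac1x+\frac1{x^2}\Bigr)e^{-x}\,dx=\frac1e .
\end{equation}
Thus $W_n=(n-1)!^2/e$. We now use Lemma \ref{l2} and the fact that
$\sqrt s=\sqrt n+O(n^{-1/2})$ for $n-1\le s\le n$. For $n\ge2$ we obtain
\begin{align*}
\frac{q_n}{I_n}-\frac{q_{n-1}}{I_{n-1}}=\frac{(n-1)!^2}{eI_nI_{n-1}}
&=\frac{e^{4\sqrt n}}{\pi\sqrt n}\bigl(1+O(n^{-1/2})\bigr)\\
&=\int_{n-1}^n\frac{e^{4\sqrt s}}{\pi\sqrt s}\bigl(1+O(s^{-1/2})\bigr)\,ds .
\end{align*}
Summation and the substitution $s=t^2$ give
$$
\frac{q_n}{I_n}=\frac{q_1}{I_1}
+\frac2\pi\int_1^{\sqrt n}e^{4t}\bigl(1+O(1/t)\bigr)\,dt
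=\frac{e^{4\sqrt n}}{2\pi}+O\biggl(\frac{e^{4\sqrt n}}{\sqrt n}\biggr),
$$
because $e^{4t}/t\le(e^{4t}/t)'$ for $t\ge1$.
\end{proof}

Let $D_n$ be the least common multiple of $1,\ldots,n$, with $D_0=1$.

\begin{theorem}[{\cite[Theorem 1 and Corollary 1]{hp}}]\label{t1}
The numbers $q_n$ and $D_np_n$ are integers for all $n\ge0$. As
$n\to\infty$,
\begin{align*}
p_n-\gamma q_n&=n!\,\frac{e^{-2\sqrt n}}{n^{1/4}}
\left(\sqrt{\frac\pi e}+O(n^{-1/2})\right),\\
q_n&=n!\,\frac{e^{2\sqrt n}}{n^{1/4}}
\left(\frac1{2\sqrt{\pi e}}+O(n^{-1/2})\right),\\
\frac{p_n}{q_n}-\gamma&=e^{-4\sqrt n}\bigl(2\pi+O(n^{-1/2})\bigr).
\end{align*}
\end{theorem}

\begin{proof}
The integrality is clear from (\ref{pq}). The first formula follows from
Proposition \ref{p1} and Lemma \ref{l2}, since $0<J_n<1$ and
$n!\,e^{-2\sqrt n}n^{-3/4}\to\infty$. The second is the product of the
formulae in Lemmas \ref{l2} and \ref{l3}. The third is the quotient of the
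first two.
\end{proof}

The same lemmas give the companion result for the Euler--Gompertz constant
$\delta=\int_0^\infty e^{-x}(1+x)^{-1}\,dx$; see \cite{apt2} and
\cite[Theorem 2]{hp}.

\begin{corollary}
Let $s_0=0$, $s_1=1$ and $s_n=2ns_{n-1}-(n-1)^2s_{n-2}$ for $n\ge2$. Then
$eI_n=q_n\delta-s_n$ for all $n\ge0$, and
$$
\delta-\frac{s_n}{q_n}=e^{-4\sqrt n}\bigl(2\pi e+O(n^{-1/2})\bigr).
$$
\end{corollary}

\begin{proof}
By (\ref{single}) and (\ref{w1}), $eI_0=\delta$ and $eI_1=2\delta-1$. Now
apply Lemmas \ref{l1} and \ref{l3}.
\end{proof}

\section{The continued fraction}

It remains to pass from the recurrences to a continued fraction. This step
is algebraic and uses only Corollary \ref{c1} and Lemma \ref{l1}. The
determinants $\Delta_n$ and the computation of their recurrence are those
of \cite[Section 5]{hp}. In place of the general theorems on continued
fractions used there, we write down a homogeneous recurrence shared by
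$p_n$ and $q_n$.

\begin{theorem}[{\cite[Theorem 3]{hp}}]\label{t2}
Define $\Delta_1=-1$, $\Delta_2=-2$, $\Delta_3=-5$, $\Delta_4=8$ and, for
$n\ge3$,
\begin{equation}\label{drec}
\begin{split}
(n-1)(n-2)\Delta_{n+2}={}&(n-2)(n+1)(n^2+3n-2)\Delta_{n+1}\\
&-n^2(2n^3+n^2-7n-4)\Delta_n\\
&+(n-1)^2n^4\Delta_{n-1}.
\end{split}
\end{equation}
Then all $\Delta_n$ are integers, $\Delta_n>0$ for $n\ge4$, and $\Delta_n$
is even for even $n$. Moreover,
$$
\gamma=\frac{a_1^*}{b_1^*}\cf{+}\frac{a_2^*}{b_2^*}\cf{+}
\frac{a_3^*}{b_3^*}\cf{+}\ldots,
$$
where
\begin{align*}
(a_1^*,\ldots,a_5^*)&=(1,\,-1,\,-5,\,36,\,-15740),\\
(b_1^*,\ldots,b_5^*)&=(2,\,4,\,16,\,59,\,404),
\end{align*}
and, for $n\ge6$,
$$
a_n^*=-\frac{(n-1)^2}4\Delta_n\Delta_{n-2},\qquad
b_n^*=n^2\Delta_{n-1}+\frac{(n-1)(n-2)}2\,q_{n-2}.
$$
The $n$th convergent is $p_n/q_n$.
\end{theorem}

\begin{proof}
We put $\Delta_n=n(p_{n-1}q_n-p_nq_{n-1})$ for $n\ge1$ and first check that
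this is the sequence in the statement. From $p_0=0$, $p_1=q_0=1$ we get
$\Delta_1=-1$, and Lemma \ref{l1} gives
\begin{equation}\label{d1}
\Delta_n=n(n-1)\Delta_{n-1}+(n-2)q_{n-1},\qquad n\ge2.
\end{equation}
Since $q_1,\ldots,q_4$ are $2,7,34,209$, the numbers
$\Delta_2,\ldots,\Delta_5$ are $-2,-5,8,787$. The assertions on
integrality, positivity and parity follow from (\ref{d1}); in particular,
no $\Delta_n$ is zero. For $n\ge3$, substitute (\ref{d1}) into
$q_{n+1}=2(n+1)q_n-n^2q_{n-1}$:
\begin{multline*}
\frac{\Delta_{n+2}-(n+2)(n+1)\Delta_{n+1}}n\\
=2(n+1)\frac{\Delta_{n+1}-(n+1)n\Delta_n}{n-1}
-n^2\,\frac{\Delta_n-n(n-1)\Delta_{n-1}}{n-2}.
\end{multline*}
Multiplication by $n(n-1)(n-2)$ gives (\ref{drec}).

Now let $n\ge2$. The expression $(n-1)(q_{n-1}X_{n-2}-q_{n-2}X_{n-1})$
equals $\Delta_{n-1}$ for $X=p$ and $0$ for $X=q$. So by Lemma \ref{l1},
both sequences satisfy
\begin{multline*}
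\Delta_{n-1}\bigl(X_n-2nX_{n-1}+(n-1)^2X_{n-2}\bigr)\\
=-\frac{(n-1)(n-2)}n\,(q_{n-1}X_{n-2}-q_{n-2}X_{n-1}).
\end{multline*}
We multiply by $n/2$ and use (\ref{d1}) to obtain
\begin{equation}\label{common}
\begin{split}
\frac{n\Delta_{n-1}}2X_n
={}&\Bigl(n^2\Delta_{n-1}+\frac{(n-1)(n-2)}2\,q_{n-2}\Bigr)X_{n-1}\\
&-\frac{(n-1)\Delta_n}2X_{n-2}.
\end{split}
\end{equation}
Change the sign of both sides when $n=2,3,4$, and write the resulting
relations as $\rho_nX_n=\beta_nX_{n-1}+\alpha_nX_{n-2}$, $n\ge2$. Then
$\rho_n>0$, and the first four relations read
\begin{align*}
X_2&=4X_1-X_0,& 3X_3&=16X_2-5X_1,\\
10X_4&=59X_3+12X_2,& 20X_5&=404X_4-1574X_3.
\end{align*}
Set $\rho_1=1$. Then $\beta_n=b_n^*$ and $\rho_{n-1}\alpha_n=a_n^*$, by this
list for $2\le n\le5$ and by (\ref{common}) for $n\ge6$. Consequently
$A_n=\rho_1\cdots\rho_n\,p_n$ and $B_n=\rho_1\cdots\rho_n\,q_n$ satisfy
$$
A_n=b_n^*A_{n-1}+a_n^*A_{n-2},\qquad B_n=b_n^*B_{n-1}+a_n^*B_{n-2},
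\qquad n\ge2,
$$
with $(A_0,B_0)=(0,1)$ and $(A_1,B_1)=(1,2)=(a_1^*,b_1^*)$. These are the
defining relations for the numerators and denominators of the continued
fraction. Its $n$th convergent is therefore $A_n/B_n=p_n/q_n$, which tends
to $\gamma$ by Corollary \ref{c1}.
\end{proof}

\end{document}
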